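\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{microtype}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title[Finitely many section functions]{On determination of convex bodies by finitely many section functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A20, 52A38; Secondary 44A12, 37E10.}
\keywords{Convex body, non-central section, cap, Radon transform, circle homeomorphism}

\begin{document}

\begin{abstract}
Let $A_{K,\theta}(t)$ be the volume of the section of a convex body $K$ by the hyperplane $\langle x,\theta\rangle=t$. It is known that these volumes determine $K$ if $t$ runs over a suitable infinite set. We show that finitely many functions of $\theta$ are enough. In $\R^3$ and $\R^4$, a convex body is determined by the volumes of its sections tangent to one interior sphere and of the caps that they cut off. In $\R^n$, $n\ge3$, it is determined by $A_{K,\theta}$ and its first $\lfloor (n-1)/2\rfloor$ derivatives at one distance $t>0$. In the plane, four small generic distances suffice, without caps or derivatives. No smoothness or symmetry is assumed.
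\end{abstract}

\maketitle

\section{Introduction}

One of the main tasks of geometric tomography is to find out which measurements of the sections of a solid are sufficient to identify it. We refer to Gardner's monograph \cite{G} for the history of the subject.

We write $B_2^n$ and $S^{n-1}$ for the Euclidean unit ball and unit sphere in $\R^n$. If $K\subset\R^n$ is a {\it convex body}, that is, a compact convex set with interior points, then its {\it parallel section function} and its {\it cap function} in the direction $\theta\in S^{n-1}$ are
\[
A_{K,\theta}(t)=\vol_{n-1}\{x\in K:\langle x,\theta\rangle=t\},
\qquad
V_{K,\theta}(t)=\vol_n\{x\in K:\langle x,\theta\rangle\ge t\}.
\]

At $t=0$ both functions are linear transforms of powers of the radial function $\rho_K$. The first gives the even part of $\rho_K^{n-1}$ and the second gives the odd part of $\rho_K^n$ (see \cite[Section 3.4]{Gro}), so together they determine $K$. For $t>0$ this linear structure disappears. The central question here is due to Barker and Larman \cite{BL}.

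\begin{problem}\label{prob}
Let $t>0$, and let $K$ and $L$ be convex bodies in $\R^n$ whose interiors contain $tB_2^n$. Does the condition
\begin{equation}\label{eq:BL}
A_{K,\theta}(t)=A_{L,\theta}(t),\qquad\theta\in S^{n-1},
\end{equation}
force $K=L$?
\end{problem}

The answer is affirmative if $n=2$ and one body is a centered disc \cite{S}, \cite{BL}, and if both bodies are polytopes \cite{Y}. Further results can be found in \cite{HR}, \cite{MM}, \cite{YZh}. On the other hand, the approximate counterexample of Haddad \cite{H} suggests that \eqref{eq:BL} alone is not sufficient. One would therefore like to know how much has to be added to it.

Fish, Ryabogin, Sun and Yaskin \cite{FRSY}, extending a result of Barker and Larman from odd dimensions to all dimensions, proved the following. If $aB_2^n\subset K\cap L$, and \eqref{eq:BL} holds for all $t$ in a set with an accumulation point in $(-a,a)$, then $K=L$. Their proof is based on analytic continuation in $t$, and it needs infinitely many functions on the sphere, although a convex body is described by a single one. In this paper we show that finitely many functions suffice.

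In Section \ref{sec:one} we use only one sphere, of arbitrary radius. We prove that in $\R^3$ and $\R^4$ condition \eqref{eq:BL}, together with
\begin{equation}\label{eq:caps}
V_{K,\theta}(t)=V_{L,\theta}(t),\qquad\theta\in S^{n-1},
\end{equation}
implies $K=L$. The case when $L$ is a centered ball is a theorem of Kurusa and \'Odor \cite{KO}. In every dimension $n\ge3$ we prove that $K=L$ if the section functions and their first $\lfloor(n-1)/2\rfloor$ derivatives agree at $t$. Here the highest derivative may be replaced by \eqref{eq:caps}. The theorem of \cite{FRSY} corresponds to the case when all derivatives agree.

The main tool is an integral transform over the cones circumscribed about $tB_2^n$. It is built from the potentials of M.~Riesz \cite{R} for the wave equation. We use it to construct a function that is non-positive on $\partial K$ and non-negative on $\partial L$, but whose weighted integrals over the two boundaries must be equal.

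In Section \ref{sec:four} we return to condition \eqref{eq:BL} alone. We show that for almost every $(\tau_1,\dots,\tau_4)\in(0,1)^4$ and all sufficiently small $\eta>0$, the planar convex bodies containing the unit disc are determined by their chords at the four distances $\eta\tau_1,\dots,\eta\tau_4$. The distances do not depend on the bodies. This may be compared with the theorems of Gardner and McMullen \cite{GM} on X-rays in four directions and of Vol\v ci\v c \cite{V} on X-rays from four points. Yaskin and Zhang \cite{YZh} obtained uniqueness in the plane for chords tangent to two suitably placed inner bodies, but their bodies cannot be nested. As in \cite{V} and \cite{YZh}, we begin with a measure that is preserved on the components of the symmetric difference of $K$ and $L$. We then adapt an argument of Duminy on groups acting on the circle (see \cite[Section 3.3]{N}), and conclude with a small divisor estimate.

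Our results do not decide Problem \ref{prob}. We also do not know whether finitely many distinct distances suffice when $n\ge3$, or whether \eqref{eq:BL} and \eqref{eq:caps} suffice when $n\ge5$.

\section{Preliminaries}

The {\it Radon transform} $Rf(\theta,p)$ of a function $f$ on $\R^n$ is its integral over the hyperplane $\langle x,\theta\rangle=p$. For $c\in C^\infty(S^{n-1})$ and $|p|<|x|$, let
\begin{align*}
R_p^*c(x)&=\int_{S^{n-1}}c(\theta)\,\delta(\langle x,\theta\rangle-p)\,d\theta\\
&=\frac{(|x|^2-p^2)^{\frac{n-3}2}}{|x|^{n-2}}\int_{S^{n-1}\cap x^\perp}
c\Bigl(\frac{px}{|x|^2}+\sqrt{1-\frac{p^2}{|x|^2}}\;\xi\Bigr)\,d\xi .
\end{align*}
This is an infinitely smooth function of $(x,p)$.

Fix $t>0$ and put $\Omega=\{x\in\R^n:|x|>t\}$. If $f$ is a distribution with compact support in $\Omega$, then the formula
$\langle Rf(\cdot,p),c\rangle=\langle f,R_p^*c\rangle$
defines a distribution $Rf(\cdot,p)$ on the sphere, which depends smoothly on $p$ near $t$. For bounded functions this is the usual Radon transform. We say that $f$ is {\it $m$-null} if
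\[
\partial_p^kRf(\cdot,t)=0,\qquad 0\le k<m .
\]

Let $K$ and $L$ be convex bodies whose interiors contain $tB_2^n$. Throughout the paper
\[
F=\mathbf 1_K-\mathbf 1_L .
\]
This function has compact support in $\Omega$, and $RF(\theta,p)=A_{K,\theta}(p)-A_{L,\theta}(p)$. We say that the section functions of $K$ and $L$ {\it agree to order $m$ at $t$} if $F$ is $(m+1)$-null. For $m=0$ this is \eqref{eq:BL}. For smooth bodies it means that $A_{K,\theta}^{(k)}(t)=A_{L,\theta}^{(k)}(t)$ for all $\theta$ and $0\le k\le m$. For arbitrary bodies it is the same condition, with the derivatives understood as distributions in $\theta$.

Let $E=\sum_k x_k\partial_k$ be the Euler operator, and let $\nabla_k$ be the $k$th coordinate of the gradient on $S^{n-1}$. We will use the identities
\begin{gather}
R(\partial_kf)=\theta_k\,\partial_pRf,\qquad R(Ef)=(p\,\partial_p-n+1)Rf,\label{eq:R1}\\
R(x_kF)=p\,\theta_kRF+\nabla_k\bigl(V_{K,\theta}(p)-V_{L,\theta}(p)\bigr).\label{eq:R2}
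\end{gather}
For smooth functions they follow by differentiation under the integral sign, with integrals over half-spaces in place of cap volumes. The general case follows by mollification.

For $n\ge3$ we use the notation
\[
j=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,\qquad
\chi(s)=\begin{cases}s_+^{-1/2},&n\text{ odd},\\ \delta(s),&n\text{ even}.\end{cases}
\]
In both cases $\chi$ is a positive measure, homogeneous of degree $j-n/2$. Write $v=(v_1,v')\in\R\times\R^{n-1}$. The formula of Riesz \cite{R} states that
\[
\int_{v_1>0}\chi(v_1^2-|v'|^2)\,e^{-\zeta v_1-i\langle\xi',v'\rangle}\,dv
=c_n(\zeta^2+|\xi'|^2)^{-j},\qquad\Re\zeta>0 .
\]
(It follows from Lorentz invariance and homogeneity by analytic continuation.) Let $\zeta\to i\xi_1$ and take the odd part. We find that the Fourier transform of the locally finite measure $\kappa(v)=\sgn(v_1)\chi(v_1^2-|v'|^2)$ is given, away from the origin, by
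\begin{equation}\label{eq:Riesz}
\widehat\kappa(\xi)=c_n'\,\sgn(\xi_1)\,\delta^{(j-1)}(\xi_1^2-|\xi'|^2).
\end{equation}
Since $\widehat\kappa$ is homogeneous of degree $-2j>-n$, it is determined by \eqref{eq:Riesz}, and its action on any Schwartz function can be computed in polar coordinates; see \cite[Theorem 3.2.3]{Ho}.

Finally, we recall three facts about the circle $\R/2\pi\mathbb Z$. First, all periodic points of an orientation-preserving homeomorphism have the same minimal period. Second, by the Erd\H os--Tur\'an inequality \cite[Chapter 1]{M}, for every probability measure $\lambda$, every arc $I$, and every integer $Q\ge1$,
\begin{equation}\label{eq:ET}
\Bigl|\lambda(I)-\frac{|I|}{2\pi}\Bigr|\le C\Bigl(\frac1Q+\sum_{l=1}^Q\frac1l\Bigl|\int e^{-ils}\,d\lambda(s)\Bigr|\Bigr).
\end{equation}
Third, there is a non-negative trigonometric polynomial $J_Q$ of degree at most $Q$, the Jackson kernel, with mean value $1$ and $\int_{-\pi}^\pi|s|J_Q(s)\,ds\le C/Q$. In both estimates $C$ is an absolute constant.

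\section{Auxiliary results}

In the first two lemmas $n\ge3$. For $x\in\Omega$, set
\[
w(x)=\sqrt{|x|^2-t^2},\qquad W(x)=w(x)^{n-1-2j}.
\]
Thus $W=1$ if $n$ is odd, and $W=w$ if $n$ is even. For $\omega\in S^{n-1}$, let $z=x-\langle x,\omega\rangle\omega$ be the point of the line $x+\R\omega$ nearest to the origin. Define a measure on $S^{n-1}$ by
\[
d\mu_x(\omega)=\chi(t^2-|z|^2)\,d\omega=\chi\bigl(\langle x,\omega\rangle^2-w(x)^2\bigr)\,d\omega .
\]
It is finite, positive, non-zero and even, and it depends weakly continuously on $x\in\Omega$. It is supported on the directions of the lines through $x$ that meet $tB_2^n$. For a bounded Borel function $G$ with compact support in $\Omega$, and for $x\in\Omega$, let
\begin{align*}
\mathcal CG(x)&=\int_{S^{n-1}}\sgn\langle x,\omega\rangle\int_0^\infty G(x+r\omega)\,r^{2j-1}\,dr\,d\mu_x(\omega),\\
\mathcal DG(x)&=\int_{\langle x,\omega\rangle>0}\ \int_0^\infty G(z+s\omega)\,\bigl(s-\langle x,\omega\rangle\bigr)^{2j-1}\,ds\,d\mu_x(\omega).
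\end{align*}

\begin{lemma}\label{lem:cone}
Let $\gamma$ be a $j$-null finite signed measure with compact support in $\Omega$. Then
\begin{equation}\label{eq:cone}
\int W\,\mathcal CG\,d\gamma=0
\end{equation}
for every $G\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$, write $w=w(x)$, and direct the first coordinate axis along $x$. Then $\langle x,v\rangle^2-w^2|v|^2=t^2v_1^2-w^2|v'|^2$. Since $\chi$ is homogeneous of degree $j-n/2$, polar coordinates give
\[
\mathcal CG(x)=\int_{\R^n}G(x+v)\,\kappa(tv_1,wv')\,dv .
\]
We have
\[
\frac{\xi_1^2}{t^2}-\frac{|\xi'|^2}{w^2}=\frac{\langle x,\xi\rangle^2-t^2|\xi|^2}{t^2w^2}.
\]
Therefore, by \eqref{eq:Riesz}, the Fourier transform of $v\mapsto\kappa(tv_1,wv')$ equals
\[
c_n'\,t^{2j-1}w^{2j-n+1}\sgn\langle x,\xi\rangle\;\delta^{(j-1)}\bigl(\langle x,\xi\rangle^2-t^2|\xi|^2\bigr).
\]
Parseval's formula in polar coordinates now shows that, up to a factor depending only on $n$ and $t$, the number $W(x)\,\mathcal CG(x)$ is equal to
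\[
\int_{S^{n-1}}\sgn\langle x,\theta\rangle\;\delta^{(j-1)}\bigl(\langle x,\theta\rangle^2-t^2\bigr)\,g(\theta,\langle x,\theta\rangle)\,d\theta,
\]
where
\[
g(\theta,p)=\int_0^\infty\widehat G(r\theta)\,e^{irp}\,r^{n-1-2j}\,dr .
\]
The function $g$ is infinitely smooth on $S^{n-1}\times\R$ and does not depend on $x$. The integral over the sphere makes sense, because $\pm t$ are regular values of $\theta\mapsto\langle x,\theta\rangle$.

By Leibniz's rule, $\sgn(p)\,\delta^{(j-1)}(p^2-t^2)\,g(\theta,p)$ is a linear combination of the distributions $\delta^{(k)}(p-t)$ and $\delta^{(k)}(p+t)$, $0\le k<j$, whose coefficients are smooth functions of $\theta$. In the terms of the second kind we replace $\theta$ by $-\theta$. This yields $c_0,\dots,c_{j-1}\in C^\infty(S^{n-1})$ such that
\[
W(x)\,\mathcal CG(x)=\sum_{k=0}^{j-1}\partial_p^kR_p^*c_k(x)\Big|_{p=t},\qquad x\in\Omega .
\]
Since $\gamma$ is $j$-null, each term has integral zero with respect to $\gamma$.
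\end{proof}

\begin{lemma}\label{lem:orth}
Let $K$ and $L$ be convex bodies whose interiors contain $tB_2^n$. Let $\varphi$ be a continuous function on $\Omega$, and let $\gamma$ be a finite signed measure with compact support in $\Omega$. If both $\varphi F$ and $\gamma$ are $j$-null, then
\[
\int W\,\mathcal D(W\varphi F)\,d\gamma=0 .
\]
\end{lemma}

\begin{proof}
Put $G=W\varphi F$. This function is continuous outside $\partial K\cup\partial L$. A line that meets $tB_2^n$ passes through the interiors of both bodies, so it contains at most four points of $\partial K\cup\partial L$. Hence the mollifications of $G$ converge to $G$ boundedly and almost everywhere on each such line. By dominated convergence, \eqref{eq:cone} holds for our function $G$.

The measure $dx\,d\mu_x(\omega)\,dr$ is invariant under the map $(x,\omega,r)\mapsto(x+r\omega,-\omega,r)$, since this map does not change $z$. Consequently, the transpose of $\mathcal C$ with respect to Lebesgue measure on $\Omega$ is
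\[
\mathcal C'G(x)=-\int_{S^{n-1}}\int_0^\infty\sgn\langle x+r\omega,\omega\rangle\,G(x+r\omega)\,r^{2j-1}\,dr\,d\mu_x(\omega).
\]
Apply Lemma \ref{lem:cone} to the measure $\varphi F\,dx$. For every $H\in C_c^\infty(\Omega)$ we get
\[
\int H\,\mathcal C'G\,dx=\int G\,\mathcal CH\,dx=0 .
\]
By dominated convergence, the inner integral in the definition of $\mathcal C'G$ is a continuous function of $(x,\omega)$ near the set $\{|z|\le t\}$. Thus $\mathcal C'G$ is continuous, and so it vanishes everywhere in $\Omega$. It follows that
\[
\int W\,(\mathcal CG-\mathcal C'G)\,d\gamma=0 .
\]

It remains to check that $\mathcal C-\mathcal C'=2\mathcal D$. Let $\langle x,\omega\rangle>0$, and combine the directions $\omega$ and $-\omega$. At the point $z+s\omega$, the two sign factors in $\mathcal C-\mathcal C'$ add up to $2$ if $s>\langle x,\omega\rangle$, to $-2$ if $0<s<\langle x,\omega\rangle$, and to $0$ if $s<0$. Since $r=|s-\langle x,\omega\rangle|$ and $2j-1$ is odd, this is the required identity.
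\end{proof}

The next two lemmas are needed in the plane. Let $\mathbb T$ be a circle with a family of disjoint open arcs, called {\it gaps}, whose union has full measure. Let $\Gamma$ be the group of orientation-preserving homeomorphisms of $\mathbb T$ that permute the gaps and are affine on each of them. These maps are absolutely continuous. For $g\in\Gamma$, denote by $\var(g)$ the total variation of $\log g'$, regarded as a function on the cyclically ordered set of gaps. Then
\[
\var(fg)\le\var(f)+\var(g),\qquad\var(g^{-1})=\var(g).
\]
The following lemma is a version of Duminy's argument; cf.\ \cite[Section 3.3]{N}.

\begin{lemma}\label{lem:Duminy}
Let $S$ be a finite subset of $\Gamma$. Suppose that every $g\in S$ has a fixed point and satisfies $\var(g)\le1/4$. Then the elements of $S$ have a common fixed point.
\end{lemma}

\begin{proof}
Lift each element of $S$ to a homeomorphism of $\R$ with fixed points. Its mean slope is $1$, and $e^{1/4}<4/3$. Hence all its slopes, and those of its inverse, lie in $[3/4,4/3]$.

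Suppose that there is no common fixed point. Then $\R$ is covered by the components of the sets $\{x:g(x)\ne x\}$, $g\in S$. Choose a longest component $(a,b)$, and let it belong to $f\in S$. The point $b$ lies in a component $(c,d)$ belonging to some $g\in S$, and by maximality $a<c<b<d$. Passing to inverses, we may assume that $f(x)>x$ on $(a,b)$ and $g(x)<x$ on $(c,d)$. An element of $\Gamma$ that fixes a point of a gap is the identity on that gap. Therefore neither $b$ nor $c$ lies in a gap.

For a gap $U=(y,x)\subset(c,b)$, put
\[
\Phi_g(U)=\frac{|U|}{x-g(x)},\qquad\Phi_f(U)=\frac{|U|}{f(y)-y}.
\]
Both numbers lie in $(0,1]$, because $gU$ and $fU$ are disjoint from $U$.

The gaps $g^{-m}U$ converge to $d$ as $m\to\infty$. Let $U'=(y',x')=g^{-m}U$, $m\ge0$, be the last of them that lies in $(c,b)$. Then $U'\subset(g(b),b)$. The images of $[g(x'),x']$ under $\mathrm{id},g,\dots,g^{m-1}$ have disjoint interiors and lie within one period. Hence any two slopes of $g^m$ on this interval differ by a factor of at most $e^{\var(g)}<4/3$, and so
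\[
\Phi_g(U')\ge\tfrac34\Phi_g(U).
\]
Let $\ell=b-g(b)$. Since $f(b)=b$, the bounds on the slopes give
\[
f(x)-x\le\ell/3,\qquad x-g(x)\ge2\ell/3,\qquad g(b)\le x\le b .
\]
Therefore $\Phi_f(U')\ge2\Phi_g(U')\ge\frac32\Phi_g(U)$. Taking suprema over the gaps in $(c,b)$, we obtain $\sup\Phi_f\ge\frac32\sup\Phi_g$. Reversing the orientation and interchanging $f$ and $g$, we also obtain $\sup\Phi_g\ge\frac32\sup\Phi_f$. This is impossible, since both suprema lie in $(0,1]$.
\end{proof}

Finally, we prove a small divisor estimate.

\begin{lemma}\label{lem:dioph}
For almost every $\tau\in(0,1)^4$ there is $c>0$ with the following property. If $0<h\le1/2$ and $\beta_k^0=\arccos(h\tau_k)$, then for every integer $l\ge1$ at least one of the numbers
\[
\Delta_{km}=\sin(l\beta_k^0)\cos(l\beta_m^0)\cot\beta_m^0-\sin(l\beta_m^0)\cos(l\beta_k^0)\cot\beta_k^0,
\qquad1\le k<m\le4,
\]
satisfies $|\Delta_{km}|\ge c\,h^3\min(lh,1)\,l^{-6/5}$.
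\end{lemma}

\begin{proof}
It is enough to consider $\tau\in[r,1]^4$ for a fixed $r\in(0,1)$. In this proof $c$ and $C$ are positive constants depending only on $r$. For $y\in[r,1]$, let $\beta=\arccos(hy)$ and
\[
P(y)=\bigl(\sin l\beta,\ h^{-1}\cot\beta\,\cos l\beta\bigr)\in\R^2 .
\]
Since $h^{-1}\cot\beta=y/\sqrt{1-h^2y^2}$, we have $c\le|P|\le C$. Let $\Theta(y)$ be a branch of the argument of $P(y)$ that is continuous in $(y,h)$. Then
\begin{equation}\label{eq:Delta}
|\Delta_{km}|\ge c\,h\,\bigl|\sin\bigl(\Theta(\tau_k)-\Theta(\tau_m)\bigr)\bigr| .
\end{equation}
Put $\alpha=\pi-2\beta=2\arcsin(hy)\in(0,\pi/3]$. Differentiation gives
\[
|\partial_h\Theta|\le Cl,\qquad
\partial_y\Theta=\frac{l\sin\alpha-(-1)^l\sin l\alpha}{2|P|^2\sin^3\beta}.
\]
We claim that, with $x=lh$,
\begin{equation}\label{eq:twist}
c\min(x,x^3)\le\partial_y\Theta\le Cx .
\end{equation}
The upper bound is clear, and so is the lower bound for $l=1$. If $l\ge2$ and $l\alpha\le\pi$, then
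\[
l\sin\alpha-|\sin l\alpha|=\sin\alpha\sum_{k=0}^{l-1}\bigl(1-\cos((l-1-2k)\alpha)\bigr)\ge c(l\alpha)^3 .
\]
If $l\alpha>\pi$, then $l\sin\alpha-|\sin l\alpha|\ge l\alpha/\pi$. This proves \eqref{eq:twist}.

Choose $x_0\in(0,1]$ so that the upper bound in \eqref{eq:twist} is at most $1$ for $x\le x_0$. For such $x$, \eqref{eq:Delta} and \eqref{eq:twist} give
$|\Delta_{12}|\ge c|\tau_1-\tau_2|hx^3\ge c|\tau_1-\tau_2|h^3x$,
which is sufficient if $\tau_1\ne\tau_2$.

Now let $x\ge x_0$. For $0<\eps<1$, let $Y_l(\eps)$ be the set of $\tau$ for which there is $h\in[x_0/l,1/2]$ with
\[
\bigl|\sin\bigl(\Theta(\tau_k)-\Theta(\tau_1)\bigr)\bigr|\le\eps,\qquad k=2,3,4 .
\]
At the cost of replacing $\eps$ by $C\eps$ here, we may take $h$ from a grid of mesh $\eps/l$, which has at most $2l/\eps$ points. Fix such an $h$ and fix $\tau_1$. By \eqref{eq:twist}, each of $\tau_2,\tau_3,\tau_4$ is confined to at most $C(1+x)$ intervals of length at most $C\eps/x$, and hence to a set of measure at most $C\eps$. Thus $\vol_4Y_l(\eps)\le Cl\eps^2$, and
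\[
\vol_4\Bigl(\bigcup_{l\ge1}Y_l(\eps l^{-6/5})\Bigr)\le C\eps^2\sum_{l\ge1}l^{-7/5}.
\]
So almost every $\tau$ lies outside this union for some $\eps>0$. For such $\tau$, \eqref{eq:Delta} gives $\max|\Delta_{km}|\ge c\eps hl^{-6/5}$ whenever $x\ge x_0$.
\end{proof}

\section{Applications to sections tangent to one sphere}\label{sec:one}

\begin{theorem}\label{thm:one}
Let $n\ge3$, $j=\lfloor(n-1)/2\rfloor$, and $t>0$. Let $K$ and $L$ be convex bodies in $\R^n$ whose interiors contain $tB_2^n$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] the section functions of $K$ and $L$ agree to order $j$ at $t$;
\item[(b)] they agree to order $j-1$ at $t$, and $V_{K,\theta}(t)=V_{L,\theta}(t)$ for all $\theta\in S^{n-1}$.
\end{enumerate}
Then $K=L$.
\end{theorem}

\begin{proof}
Assume that $K\ne L$. We write $\int\cdots\,d\sigma$ for the surface integral over $\partial K$ minus the surface integral over $\partial L$, and $\nu$ for the outer unit normal of the corresponding boundary. Thus $\partial_kF=-\nu_k\,d\sigma$ in the sense of distributions. The proof has three steps.

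\medskip\noindent
\textbf{Step 1.} We first establish a strict inequality that does not use (a) or (b).

Let $\omega\in S^{n-1}$ and $z\in\omega^\perp$, $|z|\le t$. The ray $\{z+s\omega:s\ge0\}$ starts in the interiors of $K$ and $L$. Let it meet their boundaries at $s=s_K$ and $s=s_L$. Integration of a function against $F$ over this ray is then the oriented integration from $s_L$ to $s_K$.

Let $Z(x,y)$ be either $1$ or $\langle x,y\rangle-t^2$. If $x=z+s_1\omega$ and $y=z+s_2\omega$ are points of the ray that lie in $\Omega$, then $s_1,s_2>\sqrt{t^2-|z|^2}$. Hence $\langle x,y\rangle-t^2=s_1s_2-(t^2-|z|^2)>0$, and $Z(x,y)>0$ in both cases. Define
\[
I(Z)=\int\langle x,\nu\rangle W(x)\int_{\langle x,\omega\rangle>0}\int_{s_L}^{s_K}Z(x,y)W(y)\bigl(s-\langle x,\omega\rangle\bigr)^{2j-1}ds\,d\mu_x(\omega)\,d\sigma(x),
\]
where $z=x-\langle x,\omega\rangle\omega$ and $y=z+s\omega$.

If $x\in\partial K$, then $\langle x,\omega\rangle=s_K$. The innermost integral is then non-positive, whichever of $s_K$ and $s_L$ is larger, and it is negative unless $x\in\partial L$. If $x\in\partial L$, then $\langle x,\omega\rangle=s_L$, and the innermost integral is non-negative. Moreover, $\langle x,\nu\rangle>0$, and $\partial K\setminus\partial L$ is a non-empty open subset of $\partial K$. Therefore
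\begin{equation}\label{eq:negative}
I(Z)<0 .
\end{equation}

\medskip\noindent
\textbf{Step 2.} Suppose that (a) holds, so that $F$ is $(j+1)$-null. By \eqref{eq:R1}, the measure
\[
\gamma=-EF=\langle x,\nu\rangle\,d\sigma
\]
is $j$-null. Lemma \ref{lem:orth} with $\varphi=1$ gives $I(1)=0$, which contradicts \eqref{eq:negative}.

\medskip\noindent
\textbf{Step 3.} Suppose that (b) holds. Then $F$ is $j$-null. The difference of the cap functions vanishes at $p=t$, and its derivative in $p$ is $-RF$. Hence, by \eqref{eq:R2}, each function $x_kF$ is $j$-null as well. Consider the measures
\[
\gamma_k=t^2\partial_kF-x_kEF=\bigl(x_k\langle x,\nu\rangle-t^2\nu_k\bigr)\,d\sigma,\qquad k=1,\dots,n .
\]
Differentiating \eqref{eq:R2}, we get $\partial_pR(x_kF)=\theta_k\partial_p(pRF)-\nabla_kRF$. Since $x_kEF=E(x_kF)-x_kF$, this identity and \eqref{eq:R1} yield
\[
R\gamma_k=(t^2-p^2)\theta_k\,\partial_pRF-p\,\theta_kRF+p\,\nabla_kRF+nR(x_kF).
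\]
Each term on the right is $O(|p-t|^j)$, so $\gamma_k$ is $j$-null.

Apply Lemma \ref{lem:orth} with $\varphi(x)=x_k$ and $\gamma=\gamma_k$, and sum over $k$. For $y=z+s\omega$ we have
\[
\sum_{k=1}^ny_k\bigl(x_k\langle x,\nu\rangle-t^2\nu_k\bigr)
=\bigl(\langle x,y\rangle-t^2\bigr)\langle x,\nu\rangle-t^2\bigl(s-\langle x,\omega\rangle\bigr)\langle\omega,\nu\rangle .
\]
Thus, with $Z=\langle x,y\rangle-t^2$, we obtain $I(Z)=t^2I'$, where
\[
I'=\int W(x)\int_{\langle x,\omega\rangle>0}\langle\omega,\nu\rangle\int_{s_L}^{s_K}W(y)\bigl(s-\langle x,\omega\rangle\bigr)^{2j}ds\,d\mu_x(\omega)\,d\sigma(x).
\]
We will show that $I'\ge0$, contradicting \eqref{eq:negative}.

For fixed $\omega$, the relevant part of each boundary is a graph over the ball $\{z\in\omega^\perp:|z|\le t\}$, and the surface element multiplied by $\langle\omega,\nu\rangle$ equals $dz$. Changing the order of integration, we get
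\[
I'=\int_{S^{n-1}}\int_{\omega^\perp}N(z,\omega)\,\chi(t^2-|z|^2)\,dz\,d\omega,
\]
where, writing $W_s=W(z+s\omega)$,
\[
N(z,\omega)=W_{s_K}\int_{s_L}^{s_K}W_s\,(s-s_K)^{2j}\,ds-W_{s_L}\int_{s_L}^{s_K}W_s\,(s-s_L)^{2j}\,ds .
\]
When $\chi=\delta$, this change of order is justified by approximating $\delta$ with continuous functions, since $s_K$ and $s_L$ are continuous near $\{|z|=t\}$.

If $n$ is odd, then $W=1$ and $N=0$. If $n$ is even, then only $|z|=t$ contributes. In this case $W_s=s$, and
\[
N(z,\omega)=\frac{(s_K+s_L)(s_K-s_L)^{2j+2}}{(2j+1)(2j+2)}\ge0 .
\]
This completes the proof.
\end{proof}

Suppose that $aB_2^n\subset K\cap L$, and that the section functions coincide at infinitely many distances accumulating at some $t\in(0,a)$. By Rolle's theorem they agree to every order at $t$, so part (a) applies. If the accumulation point is $0$, the same is true at every $t\in(0,a)$, by the analyticity proved in \cite[Lemma 3.1]{FRSY}. In this way Theorem \ref{thm:one} recovers the uniqueness theorem of \cite{FRSY}.

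In dimensions $3$ and $4$ we have $j=1$, and part (b) involves no derivatives.

\begin{corollary}\label{cor:caps}
Let $n=3$ or $n=4$, and let $K$ and $L$ be convex bodies in $\R^n$ that contain a sphere in their interiors. Suppose that every hyperplane tangent to this sphere meets $K$ and $L$ in sections of equal volume and cuts off from them caps of equal volume, on the side away from the sphere. Then $K=L$.
\end{corollary}

Taking $L$ to be the image of $K$ under an orthogonal map, we obtain the following.

\begin{corollary}
Let $n=3$ or $n=4$, let $t>0$, and let $K\subset\R^n$ be a convex body whose interior contains $tB_2^n$. Every orthogonal map that preserves the functions $\theta\mapsto A_{K,\theta}(t)$ and $\theta\mapsto V_{K,\theta}(t)$ also preserves $K$. In particular, if both functions are even, then $K=-K$, and if both are constant, then $K$ is a ball centered at the origin.
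\end{corollary}

\section{Applications to chords tangent to four circles}\label{sec:four}

\begin{theorem}\label{thm:four}
For almost every $\tau\in(0,1)^4$ there is $\eta_0>0$ with the following property. Let $K$ and $L$ be convex bodies in $\R^2$ that contain $aB_2^2$, where $a>0$, and let $0<\eta\le\eta_0a$. If
\[
A_{K,\theta}(\eta\tau_k)=A_{L,\theta}(\eta\tau_k),\qquad\theta\in S^1,\quad k=1,2,3,4,
\]
then $K=L$.
\end{theorem}

\begin{proof}
Fix $\tau$ with distinct coordinates for which Lemma \ref{lem:dioph} holds. Suppose that no $\eta_0$ has the required property. After rescaling, we obtain a sequence of numbers $\eta\to0$ and, for each of them, convex bodies $K\ne L$ that contain $B_2^2$ and have equal chords at the distances $t_k=\eta\tau_k$. We suppress the index of the sequence and assume that $\eta\le1/40$.

Identify $\R^2$ with $\mathbb C$. From now on $\theta$ denotes the polar angle. Let $u(\theta)=1/\rho_K(\theta)$. This is the support function of the polar body $K^\circ\subset B_2^2$. Hence $0<u\le1$, the function $u$ is $1$-Lipschitz, and $u''+u\ge0$ in the sense of distributions. The same holds for $1/\rho_L$.

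The two tangent lines from the boundary point $\rho_K(\theta)e^{i\theta}$ to the circle of radius $t_k$ have normal angles
\[
\psi_k^\pm(\theta)=\theta\pm\arccos\bigl(t_ku(\theta)\bigr).
\]
Both maps are increasing homeomorphisms. The homeomorphism
\[
T_k=(\psi_k^-)^{-1}\circ\psi_k^+
\]
sends one end of a chord of $K$ tangent to this circle to the other end. The proof is divided into four steps.

\medskip\noindent
\textbf{Step 1.} We construct weights that are invariant under $T_k$.

Let $\Sigma=\{\theta:\rho_K(\theta)=\rho_L(\theta)\}$. This closed set is not the whole circle. It is non-empty, since otherwise one body would lie in the interior of the other. We call the components of its complement {\it gaps}. If two chords of $K$ and $L$ on the same tangent line share one end, then they share the other. Thus $T_k\Sigma=\Sigma$, and $T_k$ permutes the gaps.

For a gap $I$, let $\Lambda_I$ be the open region between $\partial K$ and $\partial L$ over $I$, and put
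\[
m_0(I)=\int_{\Lambda_I}\frac{dx}{|x|}=\int_I|\rho_K-\rho_L|\,d\theta,
\qquad
m_k(I)=\int_{\Lambda_I}\frac{dx}{\sqrt{|x|^2-t_k^2}}.
\]
For either choice of sign, introduce coordinates $x=(t_k\mp is)e^{i\psi}$, $s>0$, outside the circle of radius $t_k$. Then $dx=s\,ds\,d\psi$ and $s=\sqrt{|x|^2-t_k^2}$. The boundaries of $K$ and $L$ are graphs $s=s_K^\pm(\psi)$ and $s=s_L^\pm(\psi)$, which meet exactly over $\psi_k^\pm(\Sigma)$. The region $\Lambda_I$ is the part between these graphs over $\psi_k^\pm(I)$. Therefore
\[
m_k(I)=\int_{\psi_k^+(I)}|s_K^+-s_L^+|\,d\psi=\int_{\psi_k^-(I)}|s_K^--s_L^-|\,d\psi .
\]
By hypothesis, $s_K^++s_K^-=s_L^++s_L^-$. Since $\psi_k^-(T_kI)=\psi_k^+(I)$, we conclude that
\begin{equation}\label{eq:weights}
m_k(T_kI)=m_k(I).
\end{equation}
The sum of $m_k(I)$ over all gaps is finite, so each gap has a finite orbit under $T_k$, and its endpoints are periodic. All periodic points have the same minimal period $q_k$. Hence $T_k^{q_k}$ maps every gap to itself.

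\medskip\noindent
\textbf{Step 2.} We show that $T_1,\dots,T_4$ have a common non-empty finite invariant set.

The function $\Pi(\theta)=\int_0^\theta|\rho_K-\rho_L|$ defines a monotone map onto a circle $\mathbb T$. It takes each gap $I$ to an open arc of length $m_0(I)$, and these arcs have full measure in $\mathbb T$. We are now in the setting of Lemma \ref{lem:Duminy}. Let $g_k\in\Gamma$ be the homeomorphism that maps each arc $\Pi(I)$ affinely onto $\Pi(T_kI)$. Then $g_k^{q_k}=\mathrm{id}$, and $\Pi\circ T_k=g_k\circ\Pi$ on $\Sigma$.

Put $r_k=m_k/m_0$. By \eqref{eq:weights}, for every integer $d$ the slope of $g_k^d$ on $\Pi(I)$ equals $r_k(I)/r_k(T_k^dI)$. By the mean value theorem,
\[
r_k(I)=(1-t_k^2u_I^2)^{-1/2},
\]
where $u_I$ is the value of $1/|x|$ at some point of $\Lambda_I$. The Lipschitz bounds show that $u_I$ differs from the value of $u$ at the left endpoint of $I$ by at most $|I|$. So the total variation of $I\mapsto u_I$ is at most $6\pi$, and that of $\log r_k$ is at most $6\pi t_k^2/(1-t_k^2)\le20\eta^2$. Thus
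\begin{equation}\label{eq:var}
\var(g_k^d)\le40\eta^2\qquad\text{for all }d\in\mathbb Z .
\end{equation}

Let $f$ and $g$ be powers of two of the maps $g_k$. Their commutator $g^{-1}f^{-1}gf$ has a fixed point. Indeed, lift $f$ and $g$ to $\R$. Some positive power $g^q$ is a translation by a multiple of the period, and so $(f^{-1}gf)^q=g^q$. Hence neither of $f^{-1}gf$ and $g$ is everywhere larger than the other, and they agree at some point.

Let $S$ be the finite set of all maps $\phi^{-1}(g^{-1}f^{-1}gf)\phi$, where $f,g$ are as above and $\phi=g_2^{d_2}g_3^{d_3}g_4^{d_4}$. Each of them has a fixed point and is a product of ten powers of the $g_k$. By \eqref{eq:var}, its variation is at most $400\eta^2\le1/4$. Lemma \ref{lem:Duminy} gives a common fixed point $b$. If $b$ lies in an arc $\Pi(I)$, then this arc is fixed pointwise, and we replace $b$ by one of its endpoints.

We have $fg(\phi b)=gf(\phi b)$ for all $f,g,\phi$ as above. Moving $g_k$ past one factor at a time, we see that the finite set
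\[
O=\{g_1^{d_1}g_2^{d_2}g_3^{d_3}g_4^{d_4}b:\ d_1,\dots,d_4\in\mathbb Z\}
\]
is invariant under every $g_k$. The set $\Pi^{-1}(O)$ is contained in $\Sigma$, is invariant under every $T_k$, and consists of finitely many points and closed arcs. Its boundary $X$ is the required finite set.

The body $L$ will not be used again. We shrink and rotate $K$ so that $\max u=u(0)=1$, and we multiply $\eta$ by the same factor. Then we still have $\eta\to0$, and $X$, rotated together with $K$, is still invariant.

\medskip\noindent
\textbf{Step 3.} We claim that $u\to1$ uniformly along a subsequence.

Let $\lambda$ be the multiple of the counting measure on $X$ for which $\int u\,d\lambda=1$. Since $\psi_k^+(X)=\psi_k^-(X)$, for every integer $l$ we have
\[
\int e^{il\theta}\sin\bigl(l\arccos(t_ku)\bigr)\,d\lambda=0 .
\]
Up to a sign, $\sin(l\arccos y)$ equals
\begin{align*}
\sin(l\arcsin y)&=ly-\tfrac16l(l^2-1)y^3+O(y^5),&& l\text{ even},\\
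\cos(l\arcsin y)&=1-\tfrac12l^2y^2+\tfrac1{24}l^2(l^2-4)y^4+O(y^6),&& l\text{ odd}.
\end{align*}
Fix $l\ne0$ and let $M_r=\int e^{il\theta}u^r\,d\lambda$. Since $0<u\le1$, we obtain, for $k=1,\dots,4$,
\begin{align*}
M_1-\tfrac16(l^2-1)\eta^2\tau_k^2M_3&=O(\eta^4),&& l\text{ even},\\
M_0-\tfrac12l^2\eta^2\tau_k^2M_2+\tfrac1{24}l^2(l^2-4)\eta^4\tau_k^4M_4&=O(\eta^6),&& l\text{ odd}.
\end{align*}
The numbers $\tau_k^2$ are distinct. Solving these Vandermonde systems, we see that $M_1,M_3\to0$ if $l$ is even, and $M_2,M_4\to0$ if $l$ is odd.

Pass to a subsequence along which $u\to u_\infty$ uniformly and the probability measures $u\lambda$ converge weakly to a measure $\mu$. Let a star denote the shift by $\pi$. The relation for $M_1$ gives $\mu+\mu^*=d\theta/\pi$, so $\mu$ has a density $P$. The four relations now say that, almost everywhere,
\begin{equation}\label{eq:limit}
\begin{aligned}
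P+P^*&=1/\pi,&\qquad u_\infty P&=(u_\infty P)^*,\\
u_\infty^2P+(u_\infty^2P)^*&=c_0,&\qquad u_\infty^3P&=(u_\infty^3P)^*,
\end{aligned}
\end{equation}
where $c_0$ is a constant.

Let us check that $c_0>0$. Since $K^\circ\subset B_2^2$ and $u(0)=1$, we have $u(\theta)\ge\cos\theta$. So $u\ge1/2$ on the arc $I_0=[-\pi/3,\pi/3]$. Let $I_1=[-\pi/4,\pi/4]$. Since $T_1\theta=\theta+\pi+O(\eta)$, the map $T_1$ takes $I_1^*$ into $I_0$ when $\eta$ is small. As $\lambda$ is invariant,
\[
\int_{I_1\cup I_1^*}u\,d\lambda\le2\lambda(I_0)\le16\int u^3\,d\lambda .
\]
The left-hand side tends to $1/2$ and the last integral tends to $\pi c_0$. Hence $c_0>0$.

It follows from \eqref{eq:limit} that $u_\infty P=(u_\infty P)^*>0$ almost everywhere. The last equation of \eqref{eq:limit} then gives $u_\infty=u_\infty^*$, and so $u_\infty^2=\pi c_0$. Since $u_\infty(0)=1$, the claim is proved.

\medskip\noindent
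\textbf{Step 4.} We show that $K$ is a disc when $\eta$ is small, and arrive at a contradiction. In this step $C$ denotes constants that depend only on $\tau$.

Let $X$ have $N$ points. List their lifts to $\R$ in increasing order as $\theta_m$, $m\in\mathbb Z$, so that $\theta_{m+N}=\theta_m+2\pi$. Each $T_k$ shifts the index by an integer $n_k$. Define a step function by
\[
\theta(s)=\theta_m\qquad\text{for }\ \frac{2\pi m}N\le s-s_0<\frac{2\pi(m+1)}N,
\]
where $s_0$ is chosen so that the periodic function $\alpha(s)=\theta(s)-s$ has mean value zero. Put $\beta_k=\pi n_k/N$ and $\phi_k(s)=\arccos(t_ku(\theta(s)))$. The definition of $T_k$ gives
\begin{equation}\label{eq:chord}
\theta(s+2\beta_k)-\theta(s)=\phi_k(s+2\beta_k)+\phi_k(s).
\end{equation}
In particular, $\beta_k$ is the mean value of $\phi_k$.

Let $u_0$ be the mean value of $u(\theta(s))$, and set
\[
f=\frac u{u_0}-1,\qquad\eps=\|f\|_\infty,\qquad v(s)=f(\theta(s)),\qquad h=\eta u_0 .
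\]
The function $v$ has mean value zero, and $\eps\to0$ by Step 3. With $\beta_k^0=\arccos(h\tau_k)$ and $b_k=\cot\beta_k^0$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
\phi_k=\beta_k^0-b_kv-e_k,\qquad\|e_k\|_\infty\le Ch^3\eps^2,\qquad|\beta_k-\beta_k^0|\le Ch^3\eps^2 .
\end{equation}
Comparing the Fourier coefficients in \eqref{eq:chord}, we find that for $l\ge1$
\begin{equation}\label{eq:system}
i\sin(l\beta_k)\,\widehat\alpha(l)+b_k\cos(l\beta_k)\,\widehat v(l)=-\cos(l\beta_k)\,\widehat e_k(l),\qquad k=1,\dots,4 .
\end{equation}

Suppose that $\eps>0$, and let $Q=\lceil\eps^{-11/20}\rceil$ and $1\le l\le Q$. Choose the two equations of \eqref{eq:system} whose indices $k,m$ are given by Lemma \ref{lem:dioph}. By \eqref{eq:Taylor}, their determinant differs from $i\Delta_{km}$ by at most $Clh^4\eps^2$. The ratio of this error to $|\Delta_{km}|$ is at most $C\eps^2Q^{11/5}$, which tends to zero. So the absolute value of the determinant is at least $|\Delta_{km}|/2$.

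We have $b_k\le Ch$ and $|\beta_k-\pi/2|\le Ch$. The latter implies that $|\sin(l\beta_k)\cos(l\beta_m)|\le C\min(lh,1)$ for all $k,m$. Cramer's rule therefore gives
\[
|\widehat\alpha(l)|+|\widehat v(l)|\le Cl^{6/5}h^{-3}\sum_{k=1}^4|\widehat e_k(l)| .
\]
By the inequalities of Cauchy--Schwarz and Bessel,
\begin{equation}\label{eq:low}
\sum_{l=1}^Q\bigl(|\widehat\alpha(l)|+|\widehat v(l)|\bigr)\le CQ^{17/10}\eps^2\le C\eps^{21/20}.
\end{equation}

Apply \eqref{eq:ET} to the probability measure $d\theta(s)/2\pi$. Its $l$th Fourier coefficient is $il\widehat\alpha(l)$, and $\alpha$ has mean value zero. Hence, by \eqref{eq:low},
\[
\|\alpha\|_\infty\le C\eps^{11/20}.
\]
Next we use convexity. Since $f''\ge-2$, every one-sided derivative $f'(\theta)$ satisfies
$f(\theta+s)\ge f(\theta)+f'(\theta)s-s^2$ for all $s$. Taking $s=f'(\theta)/2$, we get $|f'|\le\sqrt{8\eps}$. As $v(s)=f(s+\alpha(s))$, it follows that
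\[
\|f-v\|_\infty\le C\eps^{21/20},\qquad\|f-f*J_Q\|_\infty\le\frac{C\sqrt\eps}Q\le C\eps^{21/20}.
\]
Also, $\|v*J_Q\|_\infty\le C\eps^{21/20}$ by \eqref{eq:low}. Therefore
\[
\eps\le\|f-f*J_Q\|_\infty+\|(f-v)*J_Q\|_\infty+\|v*J_Q\|_\infty\le C\eps^{21/20},
\]
which is false for small positive $\eps$.

Thus $\eps=0$ far enough along the sequence. Then \eqref{eq:Taylor} gives $\beta_k^0=\beta_k=\pi n_k/N$. For $l=N$ we get $\sin(l\beta_k^0)=0$ for every $k$, so all the numbers $\Delta_{km}$ vanish. This contradicts Lemma \ref{lem:dioph}.
\end{proof}

\end{document}
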